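\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Anharmonic phase fluctuations and the exact decay of pair correlations\\ in the two-dimensional Fulde-Ferrell state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fulde-Ferrell (FF) state of a two-dimensional imbalanced Fermi gas has no transverse superfluid density, and its spin-wave theory diverges at non-zero temperature. We determine its pair correlation function $G$ in the vortex-free phase theory, keeping to all orders the anharmonic terms required by rotational symmetry. At every temperature $T>0$, $G$ falls off faster than any power in all directions, which excludes Berezinskii-Kosterlitz-Thouless order. Along the FF vector $2\mathbf{Q}$ we obtain the exact asymptotic form, including its amplitude. The envelope behaves to leading order as $\exp[-(1+i)\sqrt{z/\xi_\parallel}]$, and $\xi_\parallel=\frac98Q\xi_\perp^2$ is fixed by the transverse correlation length alone. The decay is therefore neither exponential nor of the form $\exp(-cz^{2/3})$ suggested by the variance of the phase. The same formula gives the long-time characteristic function of the stationary Kardar-Parisi-Zhang equation.
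\end{abstract}
\maketitle

\section{Introduction}

When the two Fermi surfaces of an attractive Fermi gas are mismatched, pairs may condense with a non-zero momentum~\cite{FF,LO}. The simplest such phase is the Fulde-Ferrell~(FF) state, with order parameter $\Delta_0e^{2i\mathbf{Q}\cdot\mathbf{x}}$. In two dimensions~(2D) a superfluid at $T>0$ has at most the algebraic order of the Berezinskii-Kosterlitz-Thouless~(BKT) phase~\cite{BKT}. The fate of the FF state is thus decided by the decay of its pair correlation function.

Yin, Martikainen and T\"orm\"a~\cite{Yin} studied this problem with Gaussian phase fluctuations. They found that the superfluid density perpendicular to $\mathbf{Q}$ vanishes, so that the fluctuations diverge. They concluded that the FF state possibly does not survive at any $T>0$, and asked for a more complete treatment of the fluctuations. The softness of this state had been discussed by Shimahara~\cite{Shimahara}. Radzihovsky and Vishwanath~\cite{RV,Radz} traced it to rotational symmetry and showed that the phase has the elasticity of a smectic liquid crystal, whose harmonic theory gives short-range order in 2D~\cite{TN}. Instabilities of isotropic finite-momentum superfluids have since been argued from pairing fluctuations~\cite{Wang} and from renormalization theory~\cite{Jak}. Smectic phase elasticity has also been found recently in magnetic superconductors~\cite{FB}.

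The harmonic theory is not valid at long distances, because the symmetry which removes the transverse stiffness also imposes relevant cubic and quartic terms~\cite{GP}. Golubovi\'c and Wang~\cite{GW} mapped the anharmonic 2D smectic onto the Kardar-Parisi-Zhang~(KPZ) equation~\cite{KPZ}. It follows that the variance of the phase $\theta$ grows as $z^{2/3}$ along $\mathbf{Q}$. The pair correlation function, however, is the average of $e^{i\theta}$. It is usual to estimate such an average by its second cumulant, which gives $\exp(-cz^{2/3})$. This is also how the KPZ coherence of driven condensates is analyzed~\cite{Fontaine,Amelio}. The distribution of the stationary KPZ height is known exactly~\cite{IS,BCFV}, and it converges to the Baik-Rains law~\cite{BR,PS}. That limit does not determine the average of $e^{i\theta}$, which is an exponentially small Fourier coefficient at a frequency far above the inverse width of the distribution. To our knowledge this average has not been calculated before.

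Here we calculate it. Our main result, Eq.~(\ref{main}), is the asymptotic pair correlation function along $\mathbf{Q}$, with a relative error that tends to zero. Its stretching exponent is $1/2$, and both its coefficient and its phase differ from those of the harmonic theory. Our second result, Eq.~(\ref{all}), excludes algebraic order in every direction. As in the fluctuation action of Ref.~\cite{Yin}, we keep only smooth fluctuations of the phase. Within the resulting long-wavelength theory no approximation is made.

Sec.~\ref{framework} sets up the phase theory and writes its distribution function as a Coulomb gas. Sec.~\ref{results} states and derives the two results, and Sec.~\ref{summary} discusses their scope. The estimates used in the derivation are proved in the appendices. We set $\hbar=k_B=1$. The letters $C$ and $c$ stand for positive constants which may change from line to line and may depend on the parameter $\lambda$ defined below. Euler's constant is $\gamma$, and $\zeta$ is the Riemann zeta function.

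\section{Theoretical Framework}\label{framework}

\subsection{Phase Action and Superfluid Density}

We take $\mathbf{Q}$ along $z$ and write $\Delta=\Delta_0e^{2iQz+i\theta(x,z)}$. At $T>0$ the long-distance behavior is governed by the static part of $\theta$. Let $\Omega(Q)$ be the thermodynamic potential per unit area of a plane-wave state, with the amplitude optimized. By isotropy it depends only on $|\mathbf{Q}|$. A uniform phase gradient replaces $\mathbf{Q}$ by $\mathbf{Q}+\nabla\theta/2$, so the superfluid densities are
\begin{equation}
\rho_{xx}=\frac{\Omega'(Q)}{4Q}=0,\qquad \rho\equiv\rho_{zz}=\frac{\Omega''(Q)}{4}.
\end{equation}
This is the symmetry argument of Refs.~\cite{RV,Radz}, and it accounts for the relation observed numerically in Ref.~\cite{Yin}. Expanding $\Omega(|\mathbf{Q}+\nabla\theta/2|)$ and adding the leading curvature term gives the smectic free energy
\begin{equation}\label{F}
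\mathcal{F}=\int dx\,dz\left\{\frac{\rho}{2}\left[\partial_z\theta+\frac{(\partial_x\theta)^2}{4Q}\right]^2+\frac K2(\partial_x^2\theta)^2\right\}.
\end{equation}
Under the scaling $z\sim x^2$ all these terms are of the same order, and the omitted ones carry more derivatives. We assume that the FF state is locally stable, so that $\rho,K>0$, and define
\begin{equation}
\ell=\sqrt{K/\rho},\qquad \lambda=4Q\ell .
\end{equation}
For instance, the Ginzburg-Landau gradient term $|(\nabla^2+4Q^2)\Delta|^2$ gives $\lambda=1$. We allow any $\lambda>0$.

\subsection{Mapping to a Growth Process}\label{growth}

We recall the mapping of Ref.~\cite{GW}. Both $\partial_x^2\theta\,\partial_z\theta$ and $\partial_x^2\theta(\partial_x\theta)^2$ are total derivatives. Up to boundary terms, therefore,
\[
\mathcal{F}=\frac\rho2\int dx\,dz\left[\partial_z\theta+\frac{(\partial_x\theta)^2}{4Q}-\ell\,\partial_x^2\theta\right]^2 .
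\]
With a forward discretization in $z$, the map from $\theta$ to the bracket has a constant Jacobian. Under the weight $e^{-\mathcal{F}/T}$ the bracket is then a white noise. Setting
\begin{equation}
\theta=-\lambda h,\qquad X=\frac{x}{x_0},\qquad t=\frac{z}{z_0},\qquad x_0=\frac{2\ell\rho\lambda^2}{T},\qquad z_0=\frac{x_0^2}{2\ell},
\end{equation}
we obtain the KPZ equation with a unit space-time white noise $\mathcal{N}$,
\begin{equation}\label{kpz}
\partial_th=\tfrac12\partial_X^2h+\tfrac12(\partial_Xh)^2+\mathcal{N}.
\end{equation}
The bulk state corresponds to the stationary solution, and we take this as the definition of the continuum theory~(\ref{F}). Thus $h=\ln Z$, where $\partial_tZ=\frac12\partial_X^2Z+\mathcal{N}Z$ and $Z(0,X)=e^{B(X)}$, with $B$ a two-sided standard Brownian motion. The variable $H=h+t/24$ has zero mean. The mean drift of $h$, which depends on the regularization, only shifts the average phase gradient from $2Q$ to a value $2\bar Q$. For $z\geq0$ the pair correlation function is
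\begin{equation}\label{G}
G(x,z)\equiv\frac{\E[\Delta^*(x,z)\Delta(0,0)]}{\Delta_0^2}=e^{-2i\bar Qz}\,\Phi(t,X),\qquad \Phi(t,X)=\E\,e^{i\lambda H(t,X)},
\end{equation}
where $\E$ is the thermal average. It obeys $G(-x,z)=G(x,z)=G(x,-z)^*$.

We need three known properties of $H$.

(i) The increments of $H$ are stationary, and $H(t,X)-H(t,0)$ is a Brownian motion in $X$~\cite{BG}.

(ii) By Galilean invariance, the solution with initial condition $e^{B(X)-bX}$ has the law of $e^{-bX+b^2t/2}Z(t,X-bt)$.

(iii) The tail bounds of Ref.~\cite{CG} imply $\mathrm{Prob}(|H(t,0)|>yt^{1/3})\leq Ce^{-cy}$ for $t\geq1$. Together with (i), this gives for all $t\geq0$ and $j\geq1$
\begin{equation}\label{moments}
\left(\E|H(t,X)|^j\right)^{1/j}\leq C_j\left[(1+t)^{1/3}+|X|^{1/2}\right].
\end{equation}

\subsection{Coulomb-Gas Representation}

We introduce the scaled variables
\begin{equation}
\sigma=(2/t)^{1/3},\qquad \tau=\sigma^2X/2,\qquad k=\lambda/\sigma=r^4 .
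\end{equation}
Note that $r^6\propto t^{1/2}$. Let $Y=\sigma[H(t,X)-\ln E_1-\ln E_2]$, where $E_{1,2}$ are independent exponential random variables of unit mean. Then
\begin{equation}\label{PhiY}
\E\,e^{ikY}=\Gamma(1-i\lambda)^2\,\Phi(t,X).
\end{equation}
The probability density of $Y$ is $\partial_s^2\Xi$, where
\begin{equation}\label{Xi}
\Xi(s,\tau)\equiv\E\max(s-Y,0)=\E\left[2\sigma\,\mathrm{K}_0\!\left(2e^{(H-s/\sigma)/2}\right)\right].
\end{equation}
The second form follows because $E_1E_2$ has the density $2\mathrm{K}_0(2\sqrt y)$, and the Bessel function obeys $(y\partial_y)^2\mathrm{K}_0(2\sqrt y)=y\mathrm{K}_0(2\sqrt y)$.

Consider $n$ positive charges $u_i$ on the line $\Re u=\eta$ and $n$ negative charges $w_i$ on the line $\Re w=-\eta$, both oriented upwards. We denote all positions by $y_a$ and the charges by $e_a=\pm1$, and put
\[
p_m=\sum_ae_ay_a^m,\qquad \mathcal{C}_n=\det\left[\frac1{u_i-w_j}\right]_{i,j=1}^n,\qquad
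d\omega_n=\mathcal{C}_n^2\,e^{p_3/3-sp_1}\prod_a\frac{dy_a}{2\pi i}.
\]
Cauchy's identity gives $\mathcal{C}_n^2=\prod_{a<b}(y_a-y_b)^{2e_ae_b}$. Let $d\omega_n'$ be the sum of the two measures in which $u_1$ or $w_1$ is pinned at the origin instead of being integrated. For a function $O$ of the $p_m$ we define the unnormalized average
\begin{equation}\label{bracket}
\langle O\rangle_s=\sum_{n\geq0}\frac{(-1)^n}{(n!)^2}\int d\omega_n\,(s+2p_{-1}-\partial_1)O+\sum_{n\geq1}\frac{(-1)^{n-1}}{n!\,(n-1)!}\int d\omega_n'\,O,
\end{equation}
where $\partial_j=\partial/\partial p_j$. In Appendix~\ref{appA} we bring the determinant formula of Borodin, Corwin, Ferrari and Vet\H{o}~\cite{BCFV} to the form
\begin{equation}\label{gas}
\Xi(s,\tau)=\langle e^{\tau p_2}W\rangle_s,\qquad
W=\prod_{a<b}\left[\frac{\sin\pi\sigma(y_a-y_b)}{\pi\sigma(y_a-y_b)}\right]^{e_ae_b}\prod_a\left[\frac{\Gamma(1-\sigma y_a)}{\Gamma(1+\sigma y_a)}\right]^{e_a}.
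\end{equation}
Any $\eta$ with $|\tau|<\eta\leq1/(4\sigma)$ may be used. All finite-distance corrections are contained in $W$. We denote the limit $\sigma\to0$ by
\begin{equation}
\Psi(s,\tau)=\langle e^{\tau p_2}\rangle_s .
\end{equation}

\section{Pair Correlations of the 2D FF State}\label{results}

\subsection{Without the Anharmonic Terms}

For comparison we first drop $(\partial_x\theta)^2$ in Eq.~(\ref{F}). The Gaussian integral gives the known results~\cite{TN,Radz}
\begin{equation}\label{harm}
G(x,0)=e^{-|x|/\xi_\perp},\quad \xi_\perp=\frac{4\sqrt{\rho K}}{T};\qquad\quad \Phi_{\rm harm}(t,0)=e^{-\lambda^2\sqrt{t/2\pi}} .
\end{equation}
By property (i), the transverse law remains exact in the anharmonic theory. The longitudinal one does not. If the harmonic variance is simply replaced by the KPZ variance~\cite{PS}, one obtains the second-cumulant estimate
\begin{equation}\label{cum}
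\ln\Phi_{\rm cum}(t,0)\approx-0.575\,\lambda^2(t/2)^{2/3}.
\end{equation}

\subsection{With the Anharmonic Terms}

We now show the following two statements, for every fixed $\lambda>0$.

\emph{Result 1.} Let $\nu=e^{-i\pi/2}\lambda(t/2)^{1/3}$. As $t\to\infty$,
\begin{equation}\label{main}
\Phi(t,0)=\mathcal{A}(\lambda)\,\nu^{23/16}\exp\left(\frac43\nu^{3/2}-\frac83\nu^{3/4}\right)[1+o(1)],
\end{equation}
with principal branches of the powers and
\begin{equation}\label{amp}
\mathcal{A}(\lambda)=2^{-19/12}\sqrt\pi\,e^{2+\zeta'(-1)}\,\frac{e^{2i\gamma\lambda-\pi^2\lambda^2/6}}{\Gamma(1-i\lambda)^2}.
\end{equation}
The leading term of the exponent equals $-\frac23(1+i)\lambda^{3/2}t^{1/2}$.

\emph{Result 2.} For every $j$ there is a constant $C_j$ such that, for all $t\geq0$ and all $X$,
\begin{equation}\label{all}
|\Phi(t,X)|\leq C_j\,(1+t+|X|)^{-j}.
\end{equation}

The leading term of Eq.~(\ref{main}) has a simple interpretation. The lower tail of $H$ behaves as $e^{-|H|^3/6t}$, and the Fourier integral of this function has a complex saddle point at $|H|\sim t^{1/2}$. To turn this into a derivation, we must control the distribution at finite $t$ and far from the real axis. We do so with three estimates, which are proved in Appendices~\ref{appB}, \ref{appC} and~\ref{appD}, respectively.

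\emph{Estimate I.} Let $\eta\geq4$, $0\leq\sigma\leq1/(4\eta)$, and let $\tau$ be complex with $|\tau|\leq\eta/4$. Then $\Xi$ is entire in $s$, and
\begin{align}
|\Xi(s,\tau)|&\leq e^{C\eta^6}&&\text{for }|s|\leq10\eta^2,\label{Ia}\\
|\Xi(s,0)-s+2\gamma\sigma|&\leq Ce^{-\eta\Re s/2}&&\text{for }\Re s\geq5\eta^2,\ |\Im s|\leq2\eta^2.\label{Ib}
\end{align}

\emph{Estimate II.} Let $|\tau|\leq1$. As $s\to\infty$ in the sector $\mathcal{S}=\{|\Im s|\leq-\frac53\Re s\}$,
\begin{gather}
\Psi(s,0)=2^{-35/24}e^{\zeta'(-1)}(-s)^{-5/8}\exp\left[\frac{s^3}{12}-\frac{2\sqrt2}{3}(-s)^{3/2}\right][1+o(1)],\label{IIa}\\
|\Psi(s,\tau)|\leq C|\Psi(s,0)|\,e^{C|s|^{5/2}|\tau|}.\label{IIb}
\end{gather}
In the rest of the upper half plane,
\begin{equation}\label{IIc}
|\Psi(s,\tau)|\leq C(1+|s|)\,e^{0.16\,(\Im s)^3}.
\end{equation}

\emph{Estimate III.} Let $r$ be large, $\sigma=\lambda/r^4$, $\epsilon=(\ln r)^{-1/6}$, $|s|\leq10r^2$ and $|\mu|\leq25r^4$. Suppose that a number $L$ satisfies
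\begin{equation}\label{hyp}
|e^{\mu s'}\Psi(s+s',\tau)|\leq L\,e^{(\epsilon r^4|s'|+r^7|\tau|)/3}\qquad\text{for }|s'|\leq3\epsilon^2r^2,\ |\tau|\leq1 .
\end{equation}
Then, uniformly in $s$ and $\mu$,
\begin{equation}\label{III}
\Xi(s,0)=e^{U_0}\Psi(s,0)+\mathcal{O}(\epsilon L)+\mathcal{O}(e^{-2r^6}),\qquad U_0=2\gamma\sigma\mu+\frac{\pi^2}{6}\sigma^2\mu^2 .
\end{equation}

\subsubsection{Decay along the FF Vector}

In this subsection $\Xi(s)=\Xi(s,0)$ and $\Psi(s)=\Psi(s,0)$. Put $s_0=-4r^2$ and $D=\sqrt2\,r^2$. Let $\mathcal{P}$ be the path which runs vertically from $s_0$ to $s_0+iD$ and then horizontally to $6r^2+iD$. On the horizontal part we write $s=D(i-\alpha)$.

Consider first a point on the vertical part, or on the horizontal part with $\alpha\geq2/3$, or the point $s_0+1$. Choose $\mu=-s^2/4$, which cancels the term linear in $s'$ in $(s+s')^3/12$. By Eqs.~(\ref{IIa}) and~(\ref{IIb}), the left side of Eq.~(\ref{hyp}) is at most
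\[
C|\Psi(s)|\exp\left(Cr^2|s'|^2+Cr|s'|+Cr^5|\tau|\right).
\]
Since $r^2|s'|\leq3\epsilon^2r^4\ll\epsilon r^4$, we may take $L=C|\Psi(s)|$. At all these points $U_0$ is bounded, and
\begin{equation}\label{left}
\Xi(s)=[e^{U_0}+\mathcal{O}(\epsilon)]\Psi(s)+\mathcal{O}(e^{-2r^6}).
\end{equation}
On the vertical part and at $s_0+1$ we have $\Re s^3\leq-40r^6$, so that $\Xi=\mathcal{O}(e^{-2r^6})$ there.

On the horizontal part with $\alpha\leq2/3$ we choose $\mu=0$. Outside $\mathcal{S}$ we use Eq.~(\ref{IIc}). Inside $\mathcal{S}$ we use Eqs.~(\ref{IIa}) and~(\ref{IIb}), with $\Re s^3/12=D^3(3\alpha-\alpha^3)/12<0.15D^3$. Estimate III then gives
\begin{equation}\label{middle}
|\Xi(s)|\leq e^{[0.16+o(1)]D^3}.
\end{equation}

We can now evaluate $\E e^{ikY}=\int e^{iks}\Xi''(s)ds$. The range $s<s_0$ contributes at most $\Xi'(s_0)$. This is at most $\Xi(s_0+1)$, because $\Xi$ is positive and convex on the real axis. By Eq.~(\ref{Ib}) with $\eta=r$, the range $s>s_0$ can be deformed into $\mathcal{P}$ followed by a horizontal half line. The half line contributes $\mathcal{O}(e^{-kD})$, with $kD=\sqrt2r^6$. Two integrations by parts along $\mathcal{P}$ give boundary terms $\mathcal{O}(e^{-r^6})$. Since $\nu=-ik$,
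\begin{equation}\label{path}
\E e^{ikY}=\nu^2\int_{\mathcal{P}}e^{-\nu s}\,\Xi(s)\,ds+\mathcal{O}(e^{-r^6}).
\end{equation}

The function $-\nu s+s^3/12$ has a saddle point at $s_*=-2\sqrt\nu$, which is the point $\alpha=1$ of $\mathcal{P}$. Its real part there is $-kD+D^3/6=-\frac{2\sqrt2}{3}r^6$. Because $0.16<1/6$ and $2\sqrt2/3<1$, the region~(\ref{middle}), the vertical part and the exponentially small error terms are all negligible. For $\alpha\geq2/3$ we put $s=s_*+v$ with $v$ real. The real part of $-\nu s+s^3/12$ lies below its saddle value by $D^3(\alpha-1)^2(\alpha+2)/12\geq Dv^2/6$, while the term $(-s)^{3/2}$ in Eq.~(\ref{IIa}) changes by $\mathcal{O}(r|v|)$. Dominated convergence therefore applies in the variable $rv$. At fixed $rv$,
\[
-\nu s+\frac{s^3}{12}-\frac{2\sqrt2}{3}(-s)^{3/2}=\frac43\nu^{3/2}-\frac83\nu^{3/4}+2\nu^{1/4}v-\frac{\sqrt\nu}{2}v^2+o(1),
\]
and $\sigma\mu\to i\lambda$. The Gaussian integral over $v$ equals $\sqrt{2\pi}\,e^2\nu^{-1/4}$. Hence
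\[
\E e^{ikY}=e^{2i\gamma\lambda-\pi^2\lambda^2/6}\,2^{-35/24}e^{\zeta'(-1)}\,\nu^2(2\sqrt\nu)^{-5/8}\sqrt{2\pi}\,e^2\nu^{-1/4}\,e^{\frac43\nu^{3/2}-\frac83\nu^{3/4}}[1+o(1)].
\]
Together with Eq.~(\ref{PhiY}), this proves Result 1.

\subsubsection{Decay in an Arbitrary Direction}

By symmetry we take $X\geq0$. We treat the regions $X\lesssim t^{3/4}$ and $X\gtrsim t^{3/4}$ separately.

Let $t$ be large and $\eta=c_1r$, with a small constant $c_1$. Suppose that $\tau\leq\eta/4$, which means $X\leq c_2t^{3/4}$ for some $c_2>0$. We use a standard cutoff function $\chi$~\cite{Hormander}, namely the indicator of $[-\eta^2/2,\eta^2/2]$ convolved $N$ times with the uniform density on $[-\eta^2/4N,\eta^2/4N]$. It equals $1$ for $|s|\leq\eta^2/4$, vanishes for $|s|\geq3\eta^2/4$, and satisfies $|\chi^{(l)}|\leq(4N/\eta^2)^l$ for $l\leq N$. On its support, Eq.~(\ref{Ia}) and Cauchy's inequality bound the $l$th derivative of the density $\partial_s^2\Xi$ by $e^{C\eta^6}(N/\eta^2)^l$. Integrating by parts $N=\lfloor k\eta^2/14\rfloor$ times, we find
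\[
\left|\E\,\chi(Y)e^{ikY}\right|\leq e^{C\eta^6}\left(\frac{5N}{k\eta^2}\right)^N\leq\exp\left(Cc_1^6r^6-\frac{c_1^2r^6}{14}+1\right).
\]
For small enough $c_1$ this is $\mathcal{O}(e^{-cr^6})$. By Eq.~(\ref{moments}), the part removed by the cutoff is at most
\[
\mathrm{Prob}(|Y|>\eta^2/4)\leq C_j\left[(1+\sqrt\tau)/\eta^2\right]^j=\mathcal{O}(r^{-3j/2})
\]
for every $j$. With Eq.~(\ref{PhiY}), this gives Eq.~(\ref{all}) in the first region.

Now let $X\geq\max(1,c_2t^{3/4})$ and $t>0$; the case $t=0$ is Eq.~(\ref{harm}). By linearity $Z(t,X)=Z_<+Z_>$, where the two terms evolve from the initial data to the left and to the right of $X/2$. The second term is $e^{B(X/2)}$ times a variable independent of $B(X/2)$. Thus $|\E Z_>^{i\lambda}|\leq e^{-\lambda^2X/4}$. With $P=Z_</Z\in[0,1)$ we also have $|Z^{i\lambda}-Z_>^{i\lambda}|=|1-(1-P)^{i\lambda}|\leq CP$, so
\[
|\Phi(t,X)|\leq e^{-\lambda^2X/4}+C\,\E P .
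\]
For $b>0$, the initial data of $Z_<$ at a point $X'$ are bounded by $e^{B(X')+b(X/2-X')}$. Choose $b=X/2t$ and apply property (ii). This gives $\ln P\leq-X^2/8t+H'-H(t,X)$, where $H'$ has the law of $H(t,X/2)$. By Eq.~(\ref{moments}),
\[
\E P\leq e^{-X^2/16t}+C_j\left[\frac{t\,[(1+t)^{1/3}+X^{1/2}]}{X^2}\right]^j=\mathcal{O}(X^{-j/6}),
\]
because $t\leq CX^{4/3}$. The two regions cover all but a bounded set, on which $|\Phi|\leq1$. This proves Result 2.

\subsection{Physical Consequences}

Result 2 shows that the FF state described by Eq.~(\ref{F}) has no quasi-long-range order at any $T>0$. In particular, the anharmonic terms cannot restore the algebraic order which is lost at the Gaussian level. The pair momentum distribution is the Fourier transform of $G$, so it is bounded and infinitely differentiable. At fixed $\rho$, $K$ and $Q$, the temperature enters $\Phi$ only through $x_0$ and $z_0$. The peak near the FF vector therefore has widths proportional to $T$ and $T^2$, and a height proportional to $T^{-3}$.

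In physical units, Result 1 gives for $z\to+\infty$
\begin{equation}\label{physical}
G(0,z)=\exp\left[-2i\bar Qz-(1+i)\sqrt{z/\xi_\parallel}+\mathcal{O}(z^{1/4})\right],\qquad
\xi_\parallel=\frac{18\,Q\rho K}{T^2}=\frac98\,Q\,\xi_\perp^2 .
\end{equation}
This differs from the earlier descriptions in three ways.

First, the exponent is $1/2$. The estimate~(\ref{cum}) fails at long distances, since $\ln|\Phi|/\ln\Phi_{\rm cum}\to0$. The exponential decay rate along $\mathbf{Q}$ is zero.

Second, the harmonic theory has the same exponent but a different coefficient. It gives $\xi_\parallel=\pi Q\xi_\perp^2/\lambda$, whereas the exact relation between the two lengths contains no elastic constant. For $\lambda=1$ the true value of $-\ln|G|$ is asymptotically larger than the harmonic one by the factor $\frac23\sqrt{2\pi}\approx1.67$.

Third, $G$ acquires the phase $-\sqrt{z/\xi_\parallel}$, which to leading order equals $\ln|G|$. It cannot be absorbed in $\bar Q$, and it is absent from any Gaussian theory. It reflects the asymmetry between compressing and dilating the wave fronts.

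\section{Summary and Discussions}\label{summary}

We have calculated the long-distance pair correlations of the 2D FF state with the anharmonic phase fluctuations included to all orders. The loss of FF order at $T>0$ anticipated in Ref.~\cite{Yin} occurs in all directions, and along the FF vector it follows the exact law~(\ref{main}). Results 1 and 2 are statements about Eq.~(\ref{kpz}). They therefore apply equally to the translational correlations of a dislocation-free 2D smectic. They also give the temporal coherence of an infinite one-dimensional driven condensate whose phase obeys the stationary KPZ equation.

Three limitations should be noted. The passage from the Fermi gas to Eq.~(\ref{F}) is the usual gradient expansion, and we have not derived it rigorously from the microscopic Hamiltonian. The amplitude~(\ref{amp}), in particular, may be changed by higher gradient terms. Next, Eq.~(\ref{main}) is asymptotic, and it does not describe the crossover from the harmonic behavior at short distances. Finally, vortices are not included. They have a finite energy in a smectic~\cite{TN}, and are expected to cause an additional exponential decay on a length which grows exponentially with $1/T$. Since $z_0$ and $\xi_\parallel$ grow only as $T^{-2}$, this leaves a wide range for Eq.~(\ref{physical}) at low temperature. It would be interesting to extend the calculation to the Larkin-Ovchinnikov state, where the smectic mode is coupled to a second phase.

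\appendix

\section{Stationary Limit and Ward Identities}\label{appA}

Let $Z_\delta$ be the solution with initial condition $e^{B(X)-\sigma\delta|X|}$, where $\delta>0$ is small, and put $V=e^{t/24-s/\sigma}Z_\delta(t,X)$. The formula for two-sided Brownian data with unequal drifts in Sec.~2 of Ref.~\cite{BCFV} reads
\begin{equation}\label{bcfv}
\E\left[2V^{\sigma\delta}\mathrm{K}_{2\sigma\delta}(2\sqrt V)\right]=\Gamma(2\sigma\delta)\det(1-\mathcal{K})_{L^2(0,\infty)},
\end{equation}
with
\[
\mathcal{K}(q,q')=\iint\frac{du\,dw}{(2\pi i)^2}\frac{\pi\sigma\,e^{wq-uq'}}{\sin\pi\sigma(u-w)}\frac{\mathfrak{m}(u)}{\mathfrak{m}(w)},\qquad
\mathfrak{m}(u)=e^{u^3/3+\tau u^2-su}\frac{\Gamma(\sigma\delta-\sigma u)}{\Gamma(\sigma\delta+\sigma u)}.
\]
Here we have shifted the integration variables of that reference by $\tau$, and conjugated the kernel. The contours are the lines $\Re u=\eta$ and $\Re w=-\eta$, bent so that they cross the real axis at $-\delta<w<0<u<\delta$. As shown in Ref.~\cite{BCFV}, the left side tends to its value at $\delta=0$. Hence $\Xi=\lim_{\delta\to0}\det(1-\mathcal{K})/2\delta$.

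In the Fredholm series, the integrals over $q$ produce $\mathcal{C}_n$. Symmetrization produces $\det[\pi\sigma/\sin\pi\sigma(u_i-w_j)]/n!$. By the trigonometric Cauchy identity, this last determinant equals $\mathcal{C}_n$ times the first product in $W$. Therefore $\det(1-\mathcal{K})=[e^{\tau p_2}W_\delta]_\delta$, where
\begin{equation}\label{finite}
[O]_\delta=\sum_{n\geq0}\frac{(-1)^n}{(n!)^2}\int d\omega_n\,R\,O,\qquad R=\prod_a\left(\frac{\delta+y_a}{\delta-y_a}\right)^{e_a},
\end{equation}
on the bent contours. The factor $W_\delta$ is $W$ with $\sigma\delta$ added to the argument of each gamma function. The integrands have Gaussian decay, and Hadamard's inequality bounds the $n$th term by $C^nn^n/(n!)^2$ at fixed parameters. The operations below can thus be done term by term.

We straighten the contours. A variable $u$ may then leave a residue at $\delta$, and a variable $w$ one at $-\delta$, each with weight $2\delta$. At most one of each kind does so, because $\mathcal{C}_n$ vanishes when like charges coincide. Adding the pair $(\delta,-\delta)$ to a configuration multiplies $\mathcal{C}_n$ by $1/(2\delta R)$. The terms with no residue and with two residues therefore combine into
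\[
RO-R^{-1}e^{2\delta^3/3-2\delta s}\,O_+=2\delta\,(s+2p_{-1}-\partial_1)O+\mathcal{O}(\delta^2),
\]
where $O_+$ includes the added pair. We used $\ln R=2\delta p_{-1}+\mathcal{O}(\delta^3)$. In a term with one residue, each of the other $2n-1$ factors of $R$ tends to $-1$. This gives the second sum in Eq.~(\ref{bracket}). It follows that $[O]_\delta$ is analytic at $\delta=0$, with
\begin{equation}\label{limit}
[O]_\delta=2\delta\langle O\rangle_s+\mathcal{O}(\delta^2).
\end{equation}
The difference between $W_\delta$ and $W$ only affects the second order, and Eq.~(\ref{gas}) follows. The derivative $\partial_1W$ is understood as the response to the added pair,
\begin{equation}\label{dW}
\partial_1W=W\Big[2\gamma\sigma+\sum_ae_a\left(y_a^{-1}-\pi\sigma\cot\pi\sigma y_a\right)\Big].
\end{equation}

We also need Ward identities, analogous to the loop equations of matrix models~\cite{DGZ}. For a polynomial $O$ in $p_1,p_2,\ldots$ and $m\geq0$, they are
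\begin{equation}\label{ward}
\langle p_{m+3}O\rangle_s=\Big\langle\Big[sp_{m+1}-\sum_{j=1}^{m-1}p_jp_{m-j}-\sum_{j\geq1}j\,p_{j+m}\partial_j+\delta_{m0}\Big]O\Big\rangle_s .
\end{equation}
To derive them, multiply the integrand of Eq.~(\ref{finite}) by a polynomial $\phi(y_a)$, differentiate with respect to $y_a$, and sum over $a$. The integral of the result vanishes. For $\phi=y^{m+1}$, the derivatives of $\phi$ and of $\mathcal{C}_n^2$ together give $\sum_{j=0}^mp_jp_{m-j}$, in which $p_0=0$. The exponential gives $p_{m+3}-sp_{m+1}$, and $O$ gives $\sum_jjp_{j+m}\partial_jO$. It remains to treat $R$.

For $m\geq1$ we use $\phi=y^{m+1}-\delta^2y^{m-1}$. Then $R$ contributes $-2\delta p_{m-1}$. All additional terms are polynomials multiplied by $\delta$ or $\delta^2$, and they drop out by Eq.~(\ref{limit}). For $m=0$ we use $\sum_ay_a\partial R/\partial y_a=-\delta\,\partial_\delta R$. This contributes $-\delta\,\partial_\delta[O]_\delta=-2\delta\langle O\rangle_s+\mathcal{O}(\delta^2)$, which gives the Kronecker term in Eq.~(\ref{ward}).

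\section{Bounds on the Coulomb-Gas Series}\label{appB}

We prove Estimate I together with a remainder bound. Let $W_M$ be the sum of the terms of degree less than $M$ in the Taylor series of $W$ in $\sigma$. Under the conditions of Eq.~(\ref{Ia}), and for $M\geq2$,
\begin{equation}\label{rem}
|\Xi(s,0)-\langle W_M\rangle_s|\leq e^{C\eta^6}\left[C\sigma\left(\eta+\sqrt{M/\eta}\right)\right]^M .
\end{equation}

The term $n=0$ of $\Xi$ is $s-2\gamma\sigma$. For $n\geq1$ each integrand has the form $\mathcal{C}_ne^{p_3/3+\tau p_2-sp_1}J(\sigma)$, where $J=\mathcal{C}_n(s+2p_{-1}-\partial_1)W$ or $J=\mathcal{C}_nW$. Recall that $\mathcal{C}_nW$ is $\det[\pi\sigma/\sin\pi\sigma(u_i-w_j)]$ times the gamma factors. Let $\Lambda=\max_a|y_a|$. The matrix entries, the gamma factors and the summands in Eq.~(\ref{dW}) are bounded by a constant in two cases. One is complex $|\sigma|\leq1/(4\Lambda)$. The other is real $0<\sigma\leq1/(4\eta)$. In the second case we use $\sigma\eta\leq\Re\sigma(u_i-w_j)\leq1/2$, and the boundedness of $\Gamma(1-y)/\Gamma(1+y)$ for $0\leq\Re y\leq1/4$. In both cases Hadamard's inequality gives
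\[
|J|\leq\bar J_n\equiv(1+|s|)\,C^nn^{n/2}.
\]
The $j$th Taylor coefficient of $J$ is then at most $\bar J_n(4\Lambda)^j$. For the real values of $\sigma$ considered, the Taylor remainder of order $M$ is at most $3\bar J_n(8\sigma\Lambda)^M$. If $8\sigma\Lambda\leq1$, this follows by summing the tail of the series. Otherwise it follows by bounding $J$ and its Taylor polynomial separately.

An integrated charge with imaginary part $v$ carries an exponential weight of modulus at most $\exp(C_0\eta^3-3\eta v^2/5)$, with an absolute constant $C_0$. We split the Gaussian into three equal factors.

The first factor is combined with the remaining determinant $\mathcal{C}_n$. Since $1/(u-w)=\int_0^\infty e^{-uq}e^{wq}dq$, the Cauchy-Schwarz inequality bounds $|\mathcal{C}_n|^2$ by a product of two Gram determinants, one for each sign of charge. Each has the form
\[
\det\left[\frac{1}{2\eta+i(v_i-v_j)}\right]=(2\eta)^{-n}\prod_{i<j}\frac{(v_i-v_j)^2}{4\eta^2+(v_i-v_j)^2}.
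\]
Divide each line into intervals of length $\eta$. Every pair of like charges in one interval contributes a factor less than $1/2$ to the bound on $|\mathcal{C}_n|$. The weight $\exp(C_0\eta^3-\eta v^2/5)$ exceeds $1$ only in a bounded number of intervals. Such an interval, when it holds $l$ charges, contributes at most $2^{-l(l-1)/2}e^{C_0\eta^3l}\leq e^{C\eta^6}$. Hence, uniformly in $n$,
\[
|\mathcal{C}_n|\prod_ae^{C_0\eta^3-\eta v_a^2/5}\leq e^{C\eta^6}.
\]
If one charge is pinned, we first expand $\mathcal{C}_n$ along its row or column, which costs a factor $ne^{C_0\eta^3}$.

The second factor gives $\Lambda^M\prod_ae^{-\eta v_a^2/5}\leq[C(\eta+\sqrt{M/\eta})]^M$. The third is integrated and gives $C^n$. Since $\sum_nC^nn^{n/2}/[n!(n-1)!]$ converges, we obtain Eqs.~(\ref{Ia}) and~(\ref{rem}). The same bounds, with $s$-dependent constants, show that the series converges locally uniformly for all $s$ and is analytic.

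Under the conditions of Eq.~(\ref{Ib}), the weight of an integrated charge is at most
\[
\exp\left(\tfrac73\eta^3-\eta\Re s-\tfrac12\eta v^2\right)\leq\exp\left(-\tfrac{8}{15}\eta\Re s-\tfrac12\eta v^2\right).
\]
Every term with $n\geq1$ has at least one such charge. Applying Hadamard's inequality to both determinants gives Eq.~(\ref{Ib}).

\section{The Baik-Rains Function in the Complex Plane}\label{appC}

\subsection{The Sector $\mathcal{S}$}

Let $f$ be the Hastings-McLeod solution of $f''=2f^3+sf$, with $f\sim\mathrm{Ai}(s)$ at $+\infty$. Let $F$ be the GUE Tracy-Widom distribution function, for which $(\ln F)''=-f^2$. Define $\varphi_{1,2}(s,\tau)$ by
\begin{gather*}
\partial_\tau\varphi_1=f^2\varphi_1+(f'+\tau f)\varphi_2,\qquad
\partial_\tau\varphi_2=(\tau f-f')\varphi_1+(\tau^2-s-f^2)\varphi_2,\\
\varphi_1(s,0)=-\varphi_2(s,0)=\exp\Big(-\int_s^\infty f\Big),
\end{gather*}
and put $g(s,\tau)=\varphi_1(s,-\tau)\partial_\tau\varphi_1(s,\tau)-\varphi_2(s,-\tau)\partial_\tau\varphi_2(s,\tau)$. At fixed real $\tau$, the variable $\sigma H$ converges in law to the Baik-Rains distribution~\cite{BCFV}. Its distribution function is $\partial_s[g(s+\tau^2,\tau)F(s+\tau^2)]$, and the bracket vanishes at $-\infty$; see Ref.~\cite{BR} and Eqs.~(3.37)--(3.41) of Ref.~\cite{PS}. Eq.~(\ref{moments}) allows us to take the limit $\sigma\to0$ in Eq.~(\ref{Xi}), and Appendix~\ref{appB} allows us to take it in Eq.~(\ref{gas}). Thus
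\begin{equation}\label{PsiBR}
\Psi(s,\tau)=g(s+\tau^2,\tau)F(s+\tau^2),\qquad g(s,0)=(s+2f^2-2f')\,\varphi_1(s,0)^2 .
\end{equation}
These identities extend to complex arguments by analytic continuation.

We use two known asymptotic results. In every closed subsector of $|\arg(-s)|<\pi/3$, one has $f=\sqrt{-s/2}\,[1+\mathcal{O}(|s|^{-3/2})]$~\cite{IK}. On the negative real axis~\cite{DIK,BBD},
\begin{equation}\label{bbd}
F(s)\sim2^{1/24}e^{\zeta'(-1)}(-s)^{-1/8}e^{s^3/12},\qquad \varphi_1(s,0)^2\sim\tfrac12e^{-\frac{2\sqrt2}{3}(-s)^{3/2}}.
\end{equation}
Since $5/3<\sqrt3$, the first result holds in a sector slightly larger than $\mathcal{S}$, and it may be differentiated there. The equation $2f^2=-s+f''/f$ then gives
\[
f^2=-\frac s2-\frac1{8s^2}+\mathcal{O}(|s|^{-7/2}),\qquad s+2f^2-2f'\sim(-2s)^{-1/2}.
\]
Integrating the expansions of $f^2$ and $f$ extends Eq.~(\ref{bbd}) to the sector, the integration constants being fixed on the real axis. This proves Eq.~(\ref{IIa}).

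For $|\tau|\leq1$ the coefficients of the equations for $\varphi_{1,2}$ are $\mathcal{O}(|s|)$. Gronwall's inequality gives $|\varphi_{1,2}(s,\tau)|\leq C|\varphi_1(s,0)|e^{C|s\tau|}$, and hence
\[
|\partial_\tau g(s,\tau)|\leq C|s|^2|\varphi_1(s,0)|^2e^{C|s\tau|}\leq C|s|^{5/2}|g(s,0)|e^{C|s\tau|}.
\]
Thus $|g(s,\tau)|\leq|g(s,0)|e^{C|s|^{5/2}|\tau|}$. By Eq.~(\ref{IIa}), the shift of $s$ by $\tau^2$ costs a factor $Ce^{C|s\tau|^2}$. This proves Eq.~(\ref{IIb}).

\subsection{The Remaining Directions}

The function $f$ has poles in the sector $\pi/3<\arg s<2\pi/3$, so here we work directly with the series. Let $0\leq\arg s\leq\pi/2$, with $|s|$ large. Put $u_0=\sqrt s$ and $\eta=\Re u_0$, and parametrize $u=u_0+iv$ and $w=-u_0-iv'$. For $|\tau|\leq1$ the weight of a charge of either sign is at most
\[
\varpi(v)=\exp\left[-\tfrac23\Re s^{3/2}+2|s|-(\eta-2)v^2\right].
\]
Let $\mathsf{A}$ be the operator with kernel $\sqrt{\varpi(v)\varpi(v')}/[2\pi(2u_0+iv+iv')]$. By the Cauchy-Binet formula, the integral of $|\mathcal{C}_n|^2/(n!)^2$ with these weights is the $n$th term in the expansion of $\det(1+\mathsf{A}^\dagger\mathsf{A})$. A pinned charge is removed by expanding $\mathcal{C}_n$ along its row or column. Bounding the resulting factors of $n$ by $2^n$, we get
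\begin{equation}\label{absolute}
|\Psi(s,\tau)|\leq C\Big(1+|s|+\int\varpi\Big)\det(1+2\mathsf{A}^\dagger\mathsf{A}).
\end{equation}
For $0\leq\arg s\leq\pi/4$, both $\int\varpi$ and the Hilbert-Schmidt norm of $\mathsf{A}$ tend to zero. In that sector, therefore, $|\Psi|\leq C(1+|s|)$.

Next let $s=id$ with $d>0$, so that $d=2\eta^2$. We approximate the Cauchy kernel by kernels of low rank, a standard device~\cite{BT}. With $\beta(v)=iv/(2u_0+iv)$,
\[
\frac{1-\beta(v)\beta(v')}{2u_0+iv+iv'}=\frac{2u_0}{(2u_0+iv)(2u_0+iv')}.
\]
Hence $\mathsf{A}-\beta^j\mathsf{A}\beta^j$ has rank at most $j$. We have $|\beta|\leq|v|/2\eta$. With $N=4\eta^2(\eta-2)$, the Hilbert-Schmidt norm of $\beta^j\mathsf{A}\beta^j$ is at most
\[
\frac1{4\pi\eta}\int\varpi(v)\left(\frac{v}{2\eta}\right)^{2j}dv\leq a_j\equiv e^{4\eta^3/3+4\eta^2}\frac{j!}{N^j}.
\]
The sum of the squared singular values of $\mathsf{A}$ after the $j$ largest is thus at most $a_j^2$. The sequence $\ln a_j$ is convex, and $\ln a_0=[\frac13+o(1)]N$. It is negative at $j_0=\lceil N/8\rceil$, because $(1+\ln8)/8>1/3$. Therefore
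\begin{equation}\label{axis}
\ln\det(1+2\mathsf{A}^\dagger\mathsf{A})\leq2+\sum_{j<j_0}\left[\ln3+2\Big(1-\frac{j}{j_0}\Big)\ln a_0\right]=\left[\tfrac1{24}+o(1)\right]N^2=\left[\tfrac1{12}+o(1)\right]d^3 .
\end{equation}

Finally write $s=d(i-\alpha)$. Uniformly in $|\tau|\leq1$, the upper limit of $12d^{-3}\ln|\Psi|$ is at most $0$ on the ray $\alpha=-1$, at most $1$ on the ray $\alpha=0$, and at most $3\alpha-\alpha^3=1.584$ on the ray $\alpha=3/5$. The last ray is the edge of $\mathcal{S}$. Consider
\[
b(\alpha)=1.05\,(1-3\alpha^2)+1.1\,|3\alpha-\alpha^3| .
\]
On the three rays it takes the larger values $0.1$, $1.05$ and $1.6584$. In each of the two sectors between the rays, $d^3b(\alpha)$ is the real part of a constant multiple of $s^3$. Both sectors have an opening angle less than $\pi/3$, and Eq.~(\ref{Ia}) shows that $\Psi$ has order at most $3$. The Phragm\'en-Lindel\"of theorem gives $|\Psi|\leq Ce^{d^3b(\alpha)/12}$ for $-1\leq\alpha\leq3/5$. Since $b\leq1.05+3.3|\alpha|-3.15\alpha^2<1.92$, Eq.~(\ref{IIc}) follows.

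\section{Summation of the Finite-Distance Corrections}\label{appD}

To prove Estimate III we take $\eta=r$ and $M=\lfloor\epsilon^3r^6\rfloor$ in Eq.~(\ref{rem}). The remainder is at most $e^{Cr^6}(Cr^{-3/2})^M$. This is $\mathcal{O}(e^{-2r^6})$, because $M\ln r\simeq r^6\sqrt{\ln r}$. It remains to evaluate $\langle W_M\rangle_s$.

Put $\tilde p=p_1-\mu$. We give $\tilde p$ the degree $1$ and $p_m$ the degree $m$. On polynomials in $\tilde p,p_2,p_3,\ldots$ we define a norm by
\[
\|\tilde p\|=\epsilon r^4,\qquad\|p_m\|=r^{3m+1}\quad(m\geq2).
\]
The norm of a monomial is the product of the norms of its factors. The norm of a polynomial is the sum over its monomials, weighted by the moduli of the coefficients. This norm is submultiplicative, and $\|p_1\|\leq26r^4$. We claim that
\begin{equation}\label{norm}
|\langle O\rangle_s|\leq L\|O\|\qquad\text{for every $O$ of degree at most $M$}.
\end{equation}

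By Eq.~(\ref{bracket}), $\langle e^{-s'\tilde p+\tau p_2}\rangle_s=e^{\mu s'}\Psi(s+s',\tau)$. For the monomial $\tilde p^{\,j}p_2^l$ we apply Cauchy's inequality to Eq.~(\ref{hyp}), with radii $|s'|=3j/(\epsilon r^4)$ and $|\tau|=3l/r^7$. These radii are admissible for $j,l\leq M$. Since $j!\,(e/3j)^j\leq1$, Eq.~(\ref{norm}) holds for this monomial.

Any other monomial has the form $p_{m+3}O$, and we apply Eq.~(\ref{ward}). The polynomial on the right side has a lower degree. Its norm is at most
\[
C\|O\|\left(|s|\,r^{3m+4}+Mr^{3m+2}+Mr^{3m}/\epsilon+1\right)\leq Cr^{3m+8}\|O\| .
\]
For large $r$ this is less than $r^{3m+10}\|O\|=\|p_{m+3}O\|$. Induction on the degree proves Eq.~(\ref{norm}).

The Taylor series of $\ln(\sin y/y)$ and $\ln\Gamma(1+y)$ give $W=e^U$ as a power series in $\sigma$, with
\[
U=2\gamma\sigma p_1+\sum_{l\geq1}\left[\frac{2\zeta(2l+1)}{2l+1}\sigma^{2l+1}p_{2l+1}-\frac{\zeta(2l)}{2l}\sigma^{2l}\sum_{j=1}^{2l-1}(-1)^j\binom{2l}{j}p_jp_{2l-j}\right].
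\]
In particular, $W_M$ has degree less than $M$. Since $\|\sigma^mp_m\|\leq26\lambda^mr^{1-m}$, the series for $U$ converges in norm for large $r$. All its terms other than $2\gamma\sigma p_1+\frac{\pi^2}{6}\sigma^2p_1^2$ have a total norm $\mathcal{O}(r^{-2})$. Moreover $\|\sigma\tilde p\|=\lambda\epsilon$, so that $\|U-U_0\|=\mathcal{O}(\epsilon)$.

The norm of $U$ remains bounded if $\sigma$ is replaced by any complex number of modulus $2\sigma$. Cauchy's inequality then gives $\|e^U-W_M\|\leq C2^{-M}$, and hence $\|W_M-e^{U_0}\|=\mathcal{O}(\epsilon)$. Applying Eq.~(\ref{norm}) to this polynomial, we find
\[
\langle W_M\rangle_s=e^{U_0}\Psi(s,0)+\mathcal{O}(\epsilon L),
\]
which completes the proof of Eq.~(\ref{III}).

\end{document}
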